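\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tb}{\operatorname{tb}}
\title{Exotic 4-manifolds of trisection genus four from a pure braid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Takahashi's theorem that there is an exotic pair of $4$-manifolds with boundary, both of trisection genus $4$. The two manifolds come from one pure $3$-braid, and one construction trisects both.
\end{abstract}
\maketitle

\section{Introduction}

A \textit{trisection}, in the sense of Gay and Kirby~\cite{GK}, divides a smooth $4$-manifold into three $1$-handlebodies that meet along a central surface. When the manifold has boundary, one speaks of a \textit{relative trisection}. The \textit{trisection genus} $g(X)$ is the least genus of a central surface for $X$.

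Two smooth manifolds form an \textit{exotic pair} if they are homeomorphic but not diffeomorphic. Lambert-Cole and Meier~\cite{LCM} conjectured that trisection genus is additive under connected sum, and observed that the members of a closed exotic pair would then have the same genus. Takahashi considered the corresponding question for manifolds with boundary and found a very small example.

\begin{thm}[Takahashi~\cite{Tak23}]\label{thm:main}
There is an exotic pair $(P,Q)$ of $4$-manifolds with boundary satisfying $g(P)=g(Q)=4$.
\end{thm}

Most of the work in \cite{Tak23} goes into the upper bound. Two genus-$4$ diagrams are drawn, sequences of moves on the surface show that they are trisection diagrams, and sequences of handle moves identify the resulting manifolds with a known exotic pair. The same method was later applied to families of knot traces in \cite{Tak26a}. Further exotic pairs, of genus at most $6$, are trisected in \cite{Tak26b}.

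We replace these computations by the following general statement.

\begin{thm}\label{thm:braid}
Let $U_1\cup\dots\cup U_r\cup J$ be the closure of a pure braid that becomes trivial when the strand of $J$ is deleted. Put a dot on each $U_i$ and give $J$ any integer framing. Add $n$ unknots with framings $\pm1$, each of which is either a small meridian of some $U_i$ or split from the rest of the diagram. Then the resulting $4$-manifold admits an $(n+2,r+1;0,r+2)$-relative trisection.
\end{thm}

The idea is to add a cancelling pair of handles whose $2$-handle is attached along a meridian of $J$. After this, the conditions for a trisection diagram can be read off from a $2\times2$ matrix of intersection numbers, however complicated the braid is. Theorem~\ref{thm:main} follows by placing dots in two ways on the closure of
\[
w=\sigma_1^{4}\sigma_2^{2}\sigma_1^{-2}\sigma_2^{-2}.
\]
Only one knot has to be recognized, and an identity in the $3$-strand braid group does this.

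Several ingredients come from earlier work. Tubing a page along a link diagram is a technique of Castro, Gay, and Pinz\'on-Caicedo~\cite{CGP2}. They also proved the case $r=n=0$ of Theorem~\ref{thm:braid} \cite[Section~5.1]{CGP1}, and a genus-$2$ piece representing a $2$-handle appears in \cite{Tak26b}. The pair is modelled on Akbulut's example~\cite{Akb}, and we show that it is exotic by the argument of Akbulut and Matveyev~\cite{AM}. The lower bound is Takahashi's argument from \cite{Tak22}, whose short proof we include.

\section{Preliminaries}

Manifolds are compact, connected, oriented, and smooth. The braid generators $\sigma_i$ are positive crossings. We write $X_m(K)$ for the $4$-ball with an $m$-framed $2$-handle attached along a knot $K$, and $S^3_m(K)$ for its boundary. For handlebody diagrams we follow \cite{GS}.

\subsection{Relative trisections}

See \cite{CGP1} for the definition of a $(g,k;p,b)$-relative trisection of $X$. Its central surface has genus $g$, and it induces an open book on $\partial X$ whose page has genus $p$ and $b$ boundary components. The parameters satisfy
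\begin{equation}\label{eq:parameters}
k\geq 2p+b-1,\qquad \chi(X)=g-3k+3p+2b-1.
\end{equation}
The inequality is part of the definition, and the equality is \cite[Corollary~2.10]{CO}.

\begin{lem}[cf.~\cite{Tak22}]\label{lem:lower}
If $\chi(X)=2$ and $\partial X$ is hyperbolic, then $g(X)\geq4$.
\end{lem}

\begin{proof}
By \eqref{eq:parameters}, every relative trisection of $X$ has $g\geq 3p+b$. If $g\leq3$, the page $F$ is therefore a disk, an annulus, or a pair of pants. The monodromy is then a product of boundary twists, so $\partial X$ is a Dehn filling of $F\times S^1$. Such a filling is Seifert fibered or reducible, and hence is not hyperbolic.
\end{proof}

We need diagrams only for planar pages. Let $\Sigma$ be a surface of genus $g$ with $b$ boundary components. By a \textit{system} we mean $g$ disjoint simple closed curves on $\Sigma$. Two systems $\alpha$ and $\beta$ are \textit{dual} if they are transverse and can be numbered so that $|\alpha_i\cap\beta_j|=\delta_{ij}$. In that case $(\Sigma;\alpha,\beta)$ is diffeomorphic to the standard diagram of type $(g,b-1;0,b)$, since the complement of the $g$ one-holed tori around the sets $\alpha_i\cup\beta_i$ is planar. The usual passage from a diagram to a handle decomposition then takes the following form. Here $I$ is an arc of $\partial D^2$.

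\begin{thm}[{\cite[Theorem~3]{CGP1}, \cite[Section~2.2]{KM}}]\label{thm:diagram}
Let $F$ be a planar surface with $b$ boundary components. Suppose that a genus-$g$ surface $\Sigma$ splits $F\times I\subset\partial(F\times D^2)$ into two compression bodies, determined by dual systems $\alpha$ and $\beta$. Let $\gamma$ be a system that is dual to $\beta$, and is dual to $\alpha$ after handle slides among the $\alpha$ curves. Attach $2$-handles to $F\times D^2$ along $\gamma$, with the framing given by $\Sigma$. Then the resulting manifold admits a $(g,b-1;0,b)$-relative trisection.
\end{thm}

The first sector is $F\times D^2$. The second is a collar on the $\beta$ compression body together with the $2$-handles, and the third is a collar.

\subsection{Contractible manifolds, Stein domains, and a twist knot}\label{subsec:facts}

Throughout, $K$ denotes the knot $5_2$ with the chirality in which its crossings are positive. It has the following standard description. Take one component of the Borromean rings, and apply two left-handed full twists along a second component and one along the third. Indeed, the result bounds a plumbing of two unknotted annuli with core framings $-2$ and $-1$.

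We use four known results.
\begin{enumerate}
\item[(F1)] Any diffeomorphism between the boundaries of two contractible $4$-manifolds extends to a homeomorphism between the manifolds \cite{Fre,Boy}.
\item[(F2)] If a knot $L$ has a Legendrian representative with $\tb>m$, then $X_m(L)$ is a Stein domain \cite{Eli,Gom}. A Stein domain contains no smoothly embedded sphere of self-intersection $-1$ \cite{LM,AM}.
\item[(F3)] The knot $K$ has a Legendrian representative with $\tb=1$ \cite{ENV}.
\item[(F4)] The manifold $S^3_m(K)$ is hyperbolic for every integer $m\notin\{0,1,2,3,4\}$ \cite[Theorem~1.1]{BW}.
\end{enumerate}
The signs in (F4) can be confirmed from the Borromean description: $S^3_{+1}(K)$ is also $\frac12$-surgery on the right-handed trefoil, so $+1$ is an exceptional slope.

\section{Relative trisections from pure braids}

In this section we prove Theorem~\ref{thm:braid}. Write the $4$-ball as $D\times D^2$, where $D$ is a disk, and let the closed braid lie in $D\times\partial D^2$. The strands of the $U_i$ form a trivial braid, so after a braid isotopy we have $U_i=\{x_i\}\times\partial D^2$ for points $x_i\in D$. The dotted circles then describe $F_0\times D^2$, where $F_0$ is $D$ with a hole around each $x_i$. The boundary of $F_0\times D^2$ is an open book with page $F_0$, and $J$ meets every page exactly once, transversely.

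\begin{lem}\label{lem:bridge}
By an isotopy supported away from the inner binding components, $J$ can be moved into $F_0\times I$ so that its diagram in $F_0$ consists of one embedded overarc $o_1$ and one embedded underarc $u_1$. Moreover, one of their two common endpoints, $y$, is joined to the outer boundary of $F_0$ by an arc $e$ that otherwise misses the diagram.
\end{lem}

\begin{proof}
In one page, choose an embedded arc from the point of $J$ to a point $y$ of the outer binding component. By isotopy extension, we can carry this arc around through the pages, keeping one end on $J$ and the other at $y$. Stop just before it returns to the initial page. The arcs sweep out an embedded disk, and we push $J$ across this disk.

Now $J$ consists of the first arc, the last arc, and a short segment transverse to the pages. The two arcs are embedded in two nearby pages, so one is an overarc and the other is an underarc. Finally, push $y$ slightly off the binding, and let $e$ be its track.
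\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:braid}]
Put $J$ in the position given by Lemma~\ref{lem:bridge}. Represent the $n$ extra unknots by disjoint simple closed curves $c_3,\dots,c_{n+2}$ in $F_0$ that miss $o_1\cup u_1\cup e$. Each is parallel to an inner boundary component or bounds a small disk, and has framing $\pm1$ relative to the page. For $i\geq3$, divide $c_i$ arbitrarily into two arcs $o_i$ and $u_i$.

\smallskip
\textit{Step 1: a cancelling pair.}
Let $c_2$ be a small circle around $y$, meeting each of $o_1$, $u_1$, and $e$ once. Divide it into an overarc $o_2$ containing the crossing with $u_1$ and an underarc $u_2$ containing the crossing with $o_1$. This makes $c_2$ a meridian of $J$.

Remove from $F_0$ a tiny open disk centered at an interior point of $e$ inside $c_2$. The resulting surface $F$ has $r+2$ boundary components. The part of $e$ between the new hole and the outer boundary determines a new $1$-handle of $F\times D^2$. The curve $c_2$ runs over this handle once, and no other attaching circle runs over it. Thus a $2$-handle along $c_2$ cancels it, and our $4$-manifold is obtained from $F\times D^2$ by attaching $2$-handles along
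\[
J,\ c_2,\ c_3,\ \dots,\ c_{n+2}.
\]
We give $c_2$ the page framing. Note that the arcs $o_i$ are pairwise disjoint, as are the arcs $u_i$.

\smallskip
\textit{Step 2: the diagram.}
Place $F$ at the middle level of $F\times I$. Push the interior of each $u_i$ downward, and add a tube to $F$ along each pushed arc. This gives a surface $\Sigma$ of genus $n+2$. Define three systems on $\Sigma$ as follows.
\begin{itemize}
\item $\alpha_i$ is the boundary of the vertical disk between $u_i$ and the $i$-th tube.
\item $\beta_i$ is a meridian of the $i$-th tube.
\item $\gamma_i$ is the arc $o_i$, closed up by an arc running once along the $i$-th tube.
\end{itemize}
The surface $\Sigma$ splits $F\times I$ into compression bodies determined by $\alpha$ and $\beta$. Both $\alpha$ and $\gamma$ are dual to $\beta$, and $\gamma$ is isotopic to the attaching link.

Winding $\gamma_i$ once around its tube changes its surface framing by $\pm1$, according to the direction. We wind $\gamma_1$ until it has the prescribed framing of $J$. For $i\geq2$, the vertical annulus $c_i\times I$ cuts out on $\Sigma$ both $\alpha_i$ and a choice of $\gamma_i$ disjoint from $\alpha_i$. The annulus is transverse to $\Sigma$ along this $\gamma_i$, so the surface framing is the page framing. We keep this choice for $i=2$. For $i\geq3$ we wind once, which gives the required framing $\pm1$ and creates one point of $\alpha_i\cap\gamma_i$.

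\smallskip
\textit{Step 3: the pair $(\alpha,\gamma)$.}
For $i\neq j$, the points of $\alpha_i\cap\gamma_j$ are the crossings of $u_i$ with $o_j$. Hence the matrix of geometric intersection numbers is
\[
\bigl(|\alpha_i\cap\gamma_j|\bigr)=
\begin{pmatrix} *&1\\ 1&0\end{pmatrix}\oplus I_n .
\]
All the complexity of the braid and of the framing of $J$ lies in the entry $*$.

The curve $\alpha_2$ meets the system $\gamma$ in a single point, which lies on $\gamma_1$. Follow $\gamma_1$ from this point to the first point of $\alpha_1\cap\gamma_1$, and slide $\alpha_1$ over $\alpha_2$ along that arc. The slide removes one point of $\alpha_1\cap\gamma_1$ and changes no other entry of the matrix. Repeating it, we reduce $*$ to $0$, and then $\alpha$ is dual to $\gamma$. Theorem~\ref{thm:diagram} applies with $g=n+2$ and $b=r+2$.
\end{proof}

\section{An exotic pair of trisection genus four}

Let $A\cup B\cup C$ be the closure of $w=\sigma_1^{4}\sigma_2^{2}\sigma_1^{-2}\sigma_2^{-2}$, where $A$, $B$, and $C$ come from the first, second, and third strands. Then $\lk(A,B)=1$ and $\lk(A,C)=\lk(B,C)=0$. Deleting either the first or the second strand of $w$ leaves the trivial braid. Let $\mu_A$ and $\mu_C$ be small meridians of $A$ and $C$. We define $P$ and $Q$ by the following dots and framings:
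\[
\begin{array}{c|ccccc}
 & A & B & C & \mu_A & \mu_C\\ \hline
P & \bullet & 0 & \bullet & -1 & -1\\
Q & 0 & \bullet & \bullet & -1 & -1
\end{array}
\]

\begin{lem}\label{lem:trace}
The manifold $P$ is diffeomorphic to $X_{-1}(K)$.
\end{lem}

\begin{proof}
Cancel $A$ against $\mu_A$ and $C$ against $\mu_C$. This applies to $B$ one left-handed full twist along each of $A$ and $C$, and changes its framing to
\[
0-\lk(A,B)^2-\lk(B,C)^2=-1.
\]
It remains to identify the knot.

We compare $w$ with $\sigma_1^{2}\sigma_2^{2}\sigma_1^{-2}\sigma_2^{-2}=(\sigma_1\sigma_2^{-1})^3$, whose closure $A\cup B_0\cup C$ is the Borromean rings. In both braids we keep the outer strands straight. The curve $B_0$ goes around $A$ once for $\sigma_1^2$ and once for $\sigma_1^{-2}$. These turns occur at different heights, so we may take the turn $\sigma_1^2$ to be the one closer to $A$. Cut the solid torus complementary to $A$ along a disk that spans $A$, misses $C$, and meets each turn once. Then $B_0\cup C$ is the closure, in this solid torus, of a tangle $T$ made of two strings and the circle $C$. We number the two points of the disk so that the second lies on the turn $\sigma_1^2$.

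Replacing $\sigma_1^2$ by $\sigma_1^4$ replaces one turn of a right-handed helix around $A$ by two turns. Viewed along $A$, this adds an innermost curl that encircles $A$ and has a single crossing, which is positive. In other words, it is a positive Markov stabilization with axis $A$. So $B\cup C$ is the closure of $Ts_2$, where a straight third string has been added to $T$, and $s_1,s_2$ are the braid generators on the three strings.

The left-handed twist along $A$ inserts $(s_1s_2)^{-3}$. Since $(s_1s_2)^3=s_1^2s_2s_1^2s_2$, we have
\[
T\,s_2\,(s_1s_2)^{-3}=T\,s_1^{-2}s_2^{-1}s_1^{-2}.
\]
The closure is now taken in $S^3$, with $A$ erased. A Reidemeister~I move removes the third string and leaves the closure of $Ts_1^{-4}$. This link is $B_0\cup C$ after two left-handed full twists along $A$. The remaining twist along $C$ turns it into $K$, by the description in Subsection~\ref{subsec:facts}.
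\end{proof}

\begin{lem}\label{lem:exotic}
The manifolds $P$ and $Q$ form an exotic pair.
\end{lem}

\begin{proof}
Erase $\mu_A$ from the diagrams of $P$ and $Q$, and call the resulting manifolds $W$ and $W'$. In the fundamental group of either one, $\mu_C$ kills the generator corresponding to $C$. The other $2$-handle then kills the remaining generator, because $\lk(A,B)=1$. So $W$ and $W'$ are simply connected $2$-handlebodies of Euler characteristic $1$, and hence are contractible.

Their diagrams differ by exchanging a dot and a zero. This identifies $\partial W$ with $\partial W'$ and matches the two framed circles $\mu_A$. By (F1), the identification extends to a homeomorphism $W\to W'$, and therefore to an orientation-preserving homeomorphism $P\to Q$.

Both manifolds have intersection form $\langle-1\rangle$, so any diffeomorphism between them would preserve orientation. In the diagram of $Q$, the unknot $\mu_A$ bounds a disk that misses the dotted circles. This disk and the core of the $2$-handle give a sphere of self-intersection $-1$ in $Q$. On the other hand, $P$ is Stein and contains no such sphere, by Lemma~\ref{lem:trace}, (F2), and (F3).
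\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:exotic}, it remains to compute the two genera. Theorem~\ref{thm:braid} applies directly to $P$, with $J=B$ and $r=n=2$. In the diagram of $Q$, slide $A$ over its meridian $\mu_A$. This changes the framing of $A$ to $+1$, splits off $\mu_A$, and leaves the rest of the diagram as it was. Theorem~\ref{thm:braid} now applies to $Q$, with $J=A$ and $r=n=2$. Thus both manifolds admit $(4,3;0,4)$-relative trisections.

Both have Euler characteristic $2$. By Lemma~\ref{lem:trace}, their common boundary is $S^3_{-1}(K)$, which is hyperbolic by (F4). Lemma~\ref{lem:lower} gives $g(P)=g(Q)=4$.
\end{proof}

\begin{rem}
The trace $X_{-1}(K)$ is one member of Akbulut's exotic pair \cite{Akb}; see also \cite{RW}. Since Lemma~\ref{lem:exotic} proves exoticness directly, we do not need to match our diagrams with those drawn in \cite{Tak23}, and we have not done so.
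\end{rem}

\begin{rem}
Theorem~\ref{thm:braid} with $r=2$ and $n=1$ gives $(3,3;0,4)$-relative trisections of $W$ and $W'$. The same holds when $w$ is replaced by any pure $3$-braid with the same linking numbers. Each such braid therefore gives two homeomorphic contractible manifolds of trisection genus at most $3$. We have not determined whether any of these pairs is exotic, which would bear on the question in \cite{Tak23} about exotic pairs of genus less than $4$.
\end{rem}

\end{document}
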